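# Cameron's primality conjecture and the structure of orbit algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron conjectured that if a permutation group has no finite orbit, then its orbit algebra $A$ is an integral domain and, more strongly, so is $A/eA$, where $e$ is the constant function on points. Pouzet proved the first conjecture. We prove the second. We show that the set algebra of an infinite set, modulo its nilradical, is a polynomial algebra. We deduce that every nonzero degree-one element of $A$ is prime, that $A$ is integrally closed, and that $A$ has unique factorization if the group is perfect. We also replace the Ramsey-type bound in Pouzet's transversal theorem by $mn\big(1+\binom{m+n-2}{m-1}\big)$ and determine the first unknown value, $\tau(2,2)=8$.

## 1. Introduction

Throughout, $K$ is a field of characteristic zero and $E$ is an infinite set. For a set $X$, let $S_n(X)$ be the space of $K$-valued functions on the $n$-element subsets of $X$. The *set algebra* $S(X)=\bigoplus_{n\ge0}S_n(X)$ has the commutative product
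$$(fg)(Q)=\sum_{U\subseteq Q}f(U)\,g(Q\setminus U).$$
Restriction to a subset of $X$ is an algebra homomorphism. Put $S=S(E)$, and let $e\in S_1(E)$ be the constant function $1$. The *support* $\operatorname{supp}f$ is the family of sets on which $f$ is nonzero. A *transversal* of a family is a set meeting all its members.

The *orbit algebra* $A[G]$ of a permutation group $G$ on $E$ consists of the $G$-invariant elements of $S$. The *age algebra* $A(R)$ of a relational structure $R$ on $E$ consists of the $f\in S$ such that $f(Q)$ depends only on the isomorphism type of $R|_Q$. The *kernel* of $R$ is the set of points whose deletion changes the age of $R$, that is, its collection of finite substructures up to isomorphism.

### Previous results

For a group $G$ without finite orbits, Cameron [2] conjectured:

* **(C1)** $A[G]$ is an integral domain ($G$ is *entire*).
* **(C2)** $e$ is a prime element of $A[G]$ ($G$ is *strongly entire*).

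Conjecture (C2) implies (C1); see [7, §2]. Cameron [3] and Gilbey [7] proved both for certain classes of groups whose orbit algebras are polynomial algebras. Cameron [4] showed that both properties pass from a point stabilizer to a transitive group. Gilbey also proved that nonzero elements of degree one are not zero divisors. Falque and Thiéry [6] described $A[G]$ by means of invariant rings of finite groups when the number of orbits on $n$-sets is polynomially bounded.

The best general result is due to Pouzet [11]. He proved (C1) and, more generally, that $A(R)$ is a domain if and only if $R$ has empty kernel. He deduced this from a transversal theorem: there is a least integer $\tau(m,n)$, independent of $K$ and $X$, such that whenever $f\in S_m(X)$ and $g\in S_n(X)$ are nonzero, $|X|\ge m+n$ and $fg=0$, the family $\operatorname{supp}f\cup\operatorname{supp}g$ has a transversal of size at most $\tau(m,n)$.

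Pouzet showed that $\tau(1,n)=2n$ and $\tau(m,n)\ge(m+1)(n+1)-2$. His general upper bound involves hypergraph Ramsey numbers. For example, he obtained
$$7\le\tau(2,2)\le 2\big(R^2_{5^{30}}(4)+2\big),$$
where $R^2_k(4)$ is the $k$-colour Ramsey number of the complete graph on four vertices. To my knowledge, (C2) has remained open and these bounds have not been improved.

### New results

Let $N$ be the set of $f\in S$ whose support has a finite transversal. Equivalently, $f$ restricts to zero on some cofinite subset of $E$. This is a homogeneous ideal. Put $P=S/N$ and write $\bar f$ for the image of $f$ in $P$.

**Theorem 1.** *The algebra $P$ is a polynomial algebra over $K$ on a set of homogeneous generators. The ideal $N$ is both the nilradical of $S$ and its set of zero divisors.*

**Theorem 2.** *Let $G$ have no finite orbit, and let $A=A[G]$.*

1. *Every nonzero homogeneous element of degree one is prime in $A$. In particular, (C2) holds.*
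2. *$A$ embeds in $P$, and $A=P\cap\operatorname{Frac}A$. Hence $A$ is a Krull domain, and in particular is integrally closed.*
3. *Suppose that no nontrivial homomorphism $G\to K^\times$ is trivial on the setwise stabilizer of a finite set. (This holds, for example, if $G$ is perfect.) Then $A$ is a unique factorization domain.*

If $G$ has a finite orbit, the degree-one indicator function of that orbit is nilpotent and is not in $eA$. Thus $G$ is strongly entire if and only if it has no finite orbit.

Some hypothesis is needed in part 3. For $G=\operatorname{Sym}(\mathbb N)\wr C_3$ and $K=\mathbb C$, the orbit algebra is $\mathbb C[x,y,z]^{C_3}\cong\mathbb C[e,a,b,c]/(ab-c^3)$, which is not factorial.

**Theorem 3.** *Let $R$ have empty kernel, and let $A=A(R)$.*

1. *$A$ embeds in $P$, and there is a prime ideal $\mathfrak p$ of $A$ with $\mathfrak p^2\subseteq eA\subseteq\mathfrak p$.*
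2. *If the age of $R$ has the amalgamation property, then parts 1 and 2 of Theorem 2 hold for $A$.*
3. *Without amalgamation, $e$ need not be prime.*

**Theorem 4.** *For all $m,n\ge1$,*
$$\tau(m,n)\le mn\left(1+\binom{m+n-2}{m-1}\right).$$
*Moreover $\tau(2,2)=8$, and $\tau(d,d)\ge2d^2$ whenever $d$ is a power of $2$.*

The upper bound is exact for $m=1$ and is polynomial in $n$ for each fixed $m$. I do not know whether there is a bound polynomial in both variables.

The proofs use neither Ramsey's theorem nor Pouzet's two theorems above.

## 2. Proof of Theorem 1

The argument is modelled on the proof by Erman, Sam and Snowden [5] that a connected graded algebra with enough derivations is a polynomial algebra. The comparison of leading coefficients below is theirs. Their criterion does not apply directly, because the natural partial derivatives are not derivations of $S$ and do not preserve $N$. We use instead a Taylor expansion at finite sets that avoid the exceptional set of a given relation.

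For finite $U\subseteq E$, define
$$(\partial_Uf)(Q)=\begin{cases}f(U\cup Q)&\text{if }U\cap Q=\emptyset,\\0&\text{otherwise.}\end{cases}$$
Elements of $N$ have zero constant term, so $P_0=K$, and
$$\text{the constant term of }\overline{\partial_Uf}\text{ is }f(U).\tag{1}$$

For a commutative ring $B$ and a finite set $T$, put $B_T=B[\varepsilon_t:t\in T]/(\varepsilon_t^2:t\in T)$. This is a free $B$-module on the monomials $\varepsilon^U=\prod_{t\in U}\varepsilon_t$, $U\subseteq T$.

The identity $\partial_U(fg)=\sum_{V\subseteq U}\partial_Vf\cdot\partial_{U\setminus V}g$ holds on all sets disjoint from $U$, hence modulo $N$. So for each finite $T\subseteq E$ we have an algebra homomorphism
$$\Phi_T:S\to P_T,\qquad \Phi_T(f)=\sum_{U\subseteq T}\overline{\partial_Uf}\;\varepsilon^U .$$

**Polynomiality.** Let $P_+$ be the ideal spanned by the homogeneous elements of positive degree. Choose homogeneous $f_i\in S$ $(i\in I)$ of positive degree whose images form a basis of $P_+/P_+^2$. Let $\Lambda=K[Y_i:i\in I]$, graded by $\deg Y_i=\deg f_i$. Define homomorphisms $\lambda:\Lambda\to S$ and $\pi:\Lambda\to P$ by $\lambda(Y_i)=f_i$ and $\pi(Y_i)=\bar f_i$. By induction on degree, $\pi$ is surjective.

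Suppose that $\pi$ is not injective. Let $F$ be a nonzero homogeneous element of $\ker\pi$ of least degree. Then $F$ is not constant, and $\operatorname{supp}\lambda(F)$ has a finite transversal $T_0$. Call a finite set $T\subseteq E$ *admissible* if $T\cap T_0=\emptyset$. For admissible $T$ we have $\Phi_T(\lambda F)=0$.

For each $i$ and each nonempty finite $U$, choose $c_{i,U}\in\Lambda$, homogeneous of degree $\deg Y_i-|U|$, with $\pi(c_{i,U})=\overline{\partial_Uf_i}$. Take $c_{i,U}=0$ if this degree is negative. Define an algebra homomorphism
$$\Psi_T:\Lambda\to\Lambda_T,\qquad\Psi_T(Y_i)=Y_i+\sum_{\emptyset\ne U\subseteq T}c_{i,U}\,\varepsilon^U .$$
It preserves degrees when each $\varepsilon_t$ has degree one. Applying $\pi$ coefficientwise, we have $\pi\Psi_T=\Phi_T\lambda$.

Let $T$ be admissible. For $U\neq\emptyset$, the coefficient of $\varepsilon^U$ in $\Psi_T(F)$ lies in $\ker\pi$ and has smaller degree than $F$, so it is zero. Hence
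$$\Psi_T(F)=F\quad\text{for every admissible }T.\tag{2}$$

*Claim. If $H\in\Lambda$ is homogeneous of positive degree and $\Psi_T(H)=H$ for every admissible $T$, then $\pi(H)=0$.*

Indeed, $\Phi_T(\lambda H)=\pi(H)$ for every admissible $T$. If $|T|=\deg H$, the coefficient of $\varepsilon^T$ gives $(\lambda H)(T)=0$ by (1). So $T_0$ is a transversal of $\operatorname{supp}\lambda(H)$, which proves the claim.

Let $Y$ be a variable of largest degree occurring in $F$, and let $d=\deg Y$. Let $B\subseteq\Lambda$ be generated by all variables of degree at most $d$ other than $Y$. Write
$$F=a_rY^r+a_{r-1}Y^{r-1}+\dots+a_0,$$
where the $a_j\in B$ are homogeneous, $a_r\ne0$ and $r\ge1$. Every element of $\Lambda$ of degree less than $d$ lies in $B$. Therefore $\Psi_T(B)\subseteq B_T$, and $\Psi_T(Y)=Y+\delta_T$ with $\delta_T\in B_T$.

Comparing coefficients of $Y^r$ in (2) gives $\Psi_T(a_r)=a_r$ for every admissible $T$. If $a_r$ had positive degree, the claim would give $\pi(a_r)=0$, contrary to the minimality of $F$. So we may assume $a_r=1$.

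Comparing coefficients of $Y^{r-1}$ now gives $r\delta_T+\Psi_T(a_{r-1})=a_{r-1}$. Thus $\Psi_T$ fixes $rY+a_{r-1}$ for every admissible $T$, and the claim gives $\pi(rY+a_{r-1})=0$. Since $r\ne0$ in $K$ and $a_{r-1}$ does not involve $Y$, this gives a nontrivial linear relation among the $\bar f_i$ modulo $P_+^2$. This contradiction shows that $\pi$ is an isomorphism.

**Nilpotents and zero divisors.** If $T$ is a finite transversal of $\operatorname{supp}f$, then $f^{|T|+1}=0$.

Now let $g\notin N$ and $u\ne0$. By (1), there is a finite set $U$ with $\overline{\partial_Uu}\ne0$. Choose it minimal under inclusion. The coefficient of $\varepsilon^U$ in $\Phi_U(gu)$ is then $\bar g\,\overline{\partial_Uu}$, which is nonzero because $P$ is a domain. So $gu\neq0$. ∎

In particular, $P$ is a unique factorization domain with unit group $K^\times$. Every nonzero element of $P_1$ is irreducible, hence prime.

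## 3. Descent to age algebras and orbit algebras

Let $R$ have empty kernel and put $A=A(R)$. For finite $X\subseteq E$, an *embedding* $\phi:X\to E$ is an isomorphism of $R|_X$ onto an induced substructure of $R$. It induces an algebra homomorphism $\phi^*:S\to S(X)$, given by $(\phi^*f)(Q)=f(\phi Q)$. For $f\in A$ we have $\phi^*f=f|_X$.

The kernel is empty exactly when every finite subset of $E$ has a disjoint isomorphic copy (see the introduction of [11]). Applying this to $X\cup T$ gives:

**(Sep)** For all finite $X,T\subseteq E$, there is an embedding $\phi:X\to E$ with $\phi X\cap T=\emptyset$.

The amalgamation property reads as follows.

**(AP)** If $Q\subseteq X$ and $Q'\subseteq X'$ are finite subsets of $E$ and $\gamma:Q\to Q'$ is an isomorphism, then there are embeddings $\phi:X\to E$ and $\phi':X'\to E$ with $\phi|_Q=\phi'\gamma$.

By (Sep), an element of $A$ that vanishes on a cofinite set is zero. So $A\cap N=0$, and $A$ embeds in $P$. This already reproves that $A$ is a domain.

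**Lemma 5.** *Let $f,g\in A$, with $g\ne0$ and $\bar f\in\bar gP$. Then $f=gu$ for a unique $u\in S$. If* (AP) *holds, then $u\in A$.*

*Proof.* By Theorem 1, $g$ is not a zero divisor in $S$. This gives uniqueness.

Choose $v\in S$ and a finite set $T$ such that $f=gv$ on $E\setminus T$. Let $k$ bound the degree of $v$. Let $W$ be the vector space with basis $z_Q$, where $Q\subseteq E$ and $|Q|\le k$. Identify its dual with $\bigoplus_{j\le k}S_j(E)$. For finite $Z\subseteq E$, put
$$\ell_Z=\sum_{Q\subseteq Z,\ |Q|\le k}g(Z\setminus Q)\,z_Q .$$
A functional $u$ takes the value $(gu)(Z)$ on $\ell_Z$. Since $g$ is not a zero divisor, no nonzero functional vanishes on all the $\ell_Z$. Hence the $\ell_Z$ span $W$.

Given a finite set $X$, choose an embedding $\phi:X\to E$ avoiding $T$. Then $f|_X=g|_X\cdot\phi^*v$. So every linear relation among the vectors $\ell_Z$ with $Z\subseteq X$ also holds among the scalars $f(Z)$. As $X$ is arbitrary, $\ell_Z\mapsto f(Z)$ defines a functional $u$ on $W$. It satisfies $gu=f$.

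Now assume (AP). Let $Q$ and $Q'$ induce isomorphic substructures, of size at most $k$. Write $z_Q=\sum c_Z\ell_Z$, a finite sum, and choose a finite set $X$ containing $Q$ and all these $Z$. Every embedding $\phi:X\to E$ satisfies $g|_X\cdot\phi^*u=f|_X$, and therefore
$$u(\phi Q)=\sum c_Zf(Z)=u(Q).$$
Choose $X'\supseteq Q'$ in the same way. The embeddings given by (AP) yield $u(Q)=u(\phi Q)=u(\phi'Q')=u(Q')$. So $u\in A$. ∎

### Proof of Theorem 3

*Part 1.* The ideal $\mathfrak p=\{f\in A:\bar f\in\bar eP\}$ is homogeneous and prime, and it contains $eA$. Let $f,f'\in\mathfrak p$ be nonzero and homogeneous, with $k+1=\deg f\le\deg f'$. By Lemma 5, $f=eu$ with $u\in S_k(E)$.

The Gottlieb–Kantor theorem [8, 9] says that multiplication by $e$ is injective on $S_k(X)$ when $X$ is finite and $|X|\ge2k+1$. For such $X$ and any embedding $\phi:X\to E$, we have $e|_X\cdot(\phi^*u-u|_X)=0$, so $\phi^*u=u|_X$. Hence $(uf')(\phi X)=(uf')(X)$.

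Since $uf'$ is homogeneous of degree at least $2k+1$, it follows that $uf'\in A$. Thus $ff'=e\cdot uf'\in eA$, and $\mathfrak p^2\subseteq eA$.

*Part 2.* Identify $A$ with its image in $P$. Lemma 5 gives
$$A\cap gP=gA\qquad(0\ne g\in A).\tag{3}$$
If $g$ is homogeneous of degree one, then $A/gA$ embeds in the domain $P/gP$, so $g$ is prime in $A$.

Equation (3) also says that $A=P\cap\operatorname{Frac}A$. The intersection of a unique factorization domain with a subfield of its fraction field is a Krull domain, as one sees by restricting the valuations attached to its primes.

*Part 3.* Partition $E$ into infinite sets $E_1,E_2$. Let $R$ have the two relations $\{(x,y)\in E_i^2:x\ne y\}$, $i=1,2$. Its kernel is empty. All singletons are isomorphic. Two finite sets of size at least two are isomorphic exactly when they have the same number of points in each $E_i$.

Let $e_i\in S_1(E)$ be the indicator of $E_i$. Then $e=e_1+e_2$ and
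$$A=K\oplus Ke\oplus\bigoplus_{n\ge2}K[e_1,e_2]_n .$$
So $ee_1\in A\setminus eA$, whereas $(ee_1)^2=e\cdot ee_1^2\in eA$. ∎

### Proof of Theorem 2, parts 1 and 2

Let $R$ have as its relations the $G$-orbits on tuples. Its embeddings are exactly the restrictions of elements of $G$. So $A(R)=A[G]$. Property (AP) holds: extend $\gamma$ to an element of $G$ to obtain $\phi$, and let $\phi'$ be the inclusion.

Neumann's separation lemma [10] states that if $G$ has no finite orbit, every finite set is disjoint from one of its translates. So $R$ has empty kernel, and Theorem 3(2) applies. ∎

Cameron's motivation for (C2) was orbit counting, and we record the consequence.

**Corollary 6.** *Let $G$ have no finite orbit, and suppose that the number $\theta(n)$ of orbits on $n$-sets is finite for every $n$. Put $\delta(n)=\theta(n)-\theta(n-1)$ for $n\ge1$. If $\delta(m),\delta(n)>0$, then*
$$\delta(m+n)\ge\delta(m)+\delta(n)-1 .$$

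*Proof.* Take $K=\mathbb C$. Then $\delta(n)=\dim D_n$, where $D=A/eA$ is a domain. The projectivized kernel of $D_m\otimes D_n\to D_{m+n}$ misses the Segre variety, which has dimension $\delta(m)+\delta(n)-2$. So the kernel has codimension at least $\delta(m)+\delta(n)-1$. ∎

## 4. Unique factorization

Let $G$ have no finite orbit. It acts on $P$, but $A=A[G]$ can be smaller than $P^G$. To use the classical argument for factoriality of invariant rings, we must first lift factors from $P$ to $S$. In this section $\deg$ denotes the largest degree of a nonzero homogeneous component.

**Lemma 7.** *Let $0\ne f\in A$, and let $\bar f=\alpha^k\beta$ with $k\ge1$ and $\alpha,\beta\in P$ having no common prime factor. Suppose that $\gamma\alpha=\chi(\gamma)\alpha$ for all $\gamma\in G$, where $\chi:G\to K^\times$ is a homomorphism. Then there is $u\in S$ with $\bar u=\alpha$ and $\gamma u=\chi(\gamma)u$ for all $\gamma\in G$.*

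*Proof.* For cofinite $X\subseteq E$, regard $S(X)$ as a subalgebra of $S$ by extension by zero. A *lift on $X$* is a pair $u,v\in S(X)$ with
$$\bar u=\alpha,\qquad\bar v=\beta,\qquad\deg u\le\deg\alpha,\qquad u^kv=f|_X .$$
A lift exists on some cofinite set $X_0$. A lift restricts to a lift on any smaller cofinite set.

*There is at most one lift on $X$.* Suppose that $(u,v)$ and $(u',v')$ are distinct lifts. By (1), we can choose an inclusion-minimal finite set $U$ for which
$$\xi=\overline{\partial_U(u'-u)},\qquad\eta=\overline{\partial_U(v'-v)}$$
are not both zero. Then $U\ne\emptyset$, and
$$\Phi_U(u')=\Phi_U(u)+\xi\varepsilon^U,\qquad\Phi_U(v')=\Phi_U(v)+\eta\varepsilon^U.$$
Apply $\Phi_U$ to $u'^kv'=u^kv$. Since $\varepsilon_t\varepsilon^U=0$ for $t\in U$, we get $k\alpha^{k-1}\beta\xi+\alpha^k\eta=0$. So $\alpha$ divides $\beta\xi$, and hence divides $\xi$. But $\deg\xi<\deg\alpha$, so $\xi=0$. Then $\eta=0$, a contradiction.

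*There is a lift on $E$.* If $(u,v)$ is a lift on $X$, then
$$\big(\chi(\gamma)^{-1}\gamma u,\ \chi(\gamma)^k\gamma v\big)\tag{4}$$
is a lift on $\gamma X$, with the same degrees. So there are lifts on all the sets $\gamma X_0$. By uniqueness they agree on intersections. By (Sep), every finite set lies in some $\gamma X_0$. These lifts therefore glue to a lift $(u,v)$ on $E$.

For this lift, (4) is again a lift on $E$. Uniqueness gives $\gamma u=\chi(\gamma)u$. ∎

### Proof of Theorem 2, part 3

Let $f\in A$ be nonconstant. The group $G$ permutes the prime factors of $\bar f$ up to scalars, preserving multiplicities. Grouping them into orbits gives $\bar f=c\prod_j\alpha_j^{k_j}$, where $c\in K^\times$ and $\alpha_j$ is the product of the primes in one orbit.

Each $\alpha_j$ transforms by a homomorphism $\chi_j:G\to K^\times$. Lemma 7 lifts it to an element $u_j\in S$ that transforms by $\chi_j$. If $u_j(Q)\ne0$, then $\chi_j$ is trivial on the setwise stabilizer of $Q$. By hypothesis $\chi_j=1$. So $u_j\in A$ and $f=c\prod_ju_j^{k_j}$.

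It remains to show that $u_j$ is prime in $A$. Suppose that it divides $ab$, with $a,b\in A$. Some prime factor of $\alpha_j$ divides $\bar a$ or $\bar b$, say $\bar a$. Since $\bar a$ is invariant, all prime factors of $\alpha_j$ divide $\bar a$, and so does $\alpha_j$. By (3), $u_j$ divides $a$ in $A$.

Thus every nonzero nonunit of $A$ is a product of primes. ∎

## 5. Proof of Theorem 4

Let $f,g$ be nonzero and homogeneous of degrees $m,n\ge1$, with $fg=0$. A *packing* is a finite family of pairwise disjoint members of $\operatorname{supp}f\cup\operatorname{supp}g$. The union of a maximal packing is a transversal. So it suffices to bound the size of the union $T$ of an arbitrary nonempty packing.

Restrict $f$ and $g$ to a finite set $X\supseteq T$ on which both are nonzero. Their values generate a finitely generated field of characteristic zero, which embeds in $\mathbb C$. We may therefore work in $S(X)$ over $\mathbb C$, with the inner product $\langle f,g\rangle=\sum_Qf(Q)g(Q)^*$. Here $*$ denotes complex conjugation.

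### 5.1 A norm inequality

The following is a square-free analogue of the identity of Reznick [12] and Beauzamy–Dégot [1] that underlies Bombieri's inequality.

**Lemma 8.** *For all $f,g\in S(X)$,*
$$\|fg\|^2=\sum_{U,V\subseteq X}(-1)^{|U\cap V|}\,\big|\langle\partial_Uf,\partial_Vg\rangle\big|^2 .$$

*Proof.* Compare the coefficients of $f(F)g(H)f(F')^*g(H')^*$. On the left, the coefficient is $1$ if $F\cap H=F'\cap H'=\emptyset$ and $F\cup H=F'\cup H'$, and is $0$ otherwise. On the right, it is the sum of $(-1)^{|U\cap V|}$ over all $U,V,C,D$ such that $(U\cup V)\cap(C\cup D)=\emptyset$ and
$$(F,H,F',H')=(U\cup C,\ V\cup D,\ U\cup D,\ V\cup C).$$
Both coefficients are products of contributions from the individual points of $X$. On the right, the possibilities for one point are:

| Sets among $U,V,C,D$ containing it | none | $U$ | $V$ | $C$ | $D$ | $U,V$ | $C,D$ |
|---|---|---|---|---|---|---|---|
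| Membership in $F,H,F',H'$ | 0000 | 1010 | 0101 | 1001 | 0110 | 1111 | 1111 |
| Sign | $+$ | $+$ | $+$ | $+$ | $+$ | $-$ | $+$ |

The last two cancel. The first five are exactly the patterns allowed on the left. ∎

For $f\in S_m(X)$ and $g\in S_n(X)$ of norm one, write $\partial_x=\partial_{\{x\}}$ and put
$$p_x=\|\partial_xf\|^2,\qquad q_x=\|\partial_xg\|^2,\qquad\sigma=\sum_xp_xq_x .$$
Then $\sum_xp_x=m$ and $\sum_xq_x=n$.

**Lemma 9.** *For such $f$ and $g$, we have $\|fg\|^2\ge1-\big(1+\binom{m+n-2}{m-1}\big)\sigma$.*

*Proof.* The nonzero terms in Lemma 8 have $|U|=m-k$ and $|V|=n-k$ for some $k\ge0$. Since $(-1)^j\ge1-2j$ for $j\ge0$, the terms with $k=0$ contribute at least $1-2\sigma$.

For $k\ge1$, use $(-1)^j\ge-j$ and the Cauchy–Schwarz inequality. The contribution is at least
$$-\sum_{\substack{|U|=m-k\\|V|=n-k}}|U\cap V|\,\|\partial_Uf\|^2\|\partial_Vg\|^2=-\binom{m-1}{k}\binom{n-1}{k}\sigma .$$
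The equality holds because $\sum_{U\ni x,\,|U|=m-k}\|\partial_Uf\|^2=\binom{m-1}{k}p_x$, and similarly for $g$. Finally,
$$\sum_{k\ge1}\binom{m-1}k\binom{n-1}k=\binom{m+n-2}{m-1}-1.\qquad∎$$

### 5.2 Balancing and the general upper bound

We use a variational argument of the kind familiar from matrix scaling and Kempf–Ness theory.

Let the packing consist of $F_1,\dots,F_a\in\operatorname{supp}f$ and $H_1,\dots,H_b\in\operatorname{supp}g$, so that $|T|=am+bn$. By symmetry, assume $a\ge1$. Consider the compact set of pairs of unit vectors in $S_m(X)\times S_n(X)$ with product zero. Replace $(f,g)$ by a pair in this set that maximizes
$$\prod_i|f(F_i)|^2\prod_j|g(H_j)|^2 .$$
The maximum is positive, so the $F_i$ and $H_j$ remain in the respective supports.

For $x\in X$ and $t>0$, multiplying all values on sets containing $x$ by $\sqrt t$ is an algebra automorphism of $S(X)$. Apply it to $f$ and $g$, and renormalize. The maximized quantity is multiplied by
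$$t^{\mathbf 1_T(x)}\,\big(1+(t-1)p_x\big)^{-a}\,\big(1+(t-1)q_x\big)^{-b}.$$
Its derivative at $t=1$ vanishes, so
$$ap_x+bq_x=\mathbf 1_T(x)\qquad(x\in X).\tag{5}$$

**Lemma 10.** *For this pair, $p$ vanishes outside $T$ and $\sigma\le mn/|T|$. If equality holds, then $q$ also vanishes outside $T$, and $p_x=m/|T|$ for all $x\in T$.*

*Proof.* If $b=0$, then (5) gives $p=\frac{m}{|T|}\mathbf 1_T$. So $\sigma=\frac m{|T|}\sum_{x\in T}q_x$, and the assertions follow.

If $b\ge1$, both $p$ and $q$ vanish outside $T$. Multiplying (5) by $q_x$ and summing gives
$$a\sigma=n-b\sum_{x\in T}q_x^2\le n-\frac{bn^2}{|T|}=\frac{amn}{|T|}.$$
Equality forces $q$, and hence $p$, to be constant on $T$. ∎

Since $fg=0$, Lemmas 9 and 10 give
$$|T|\le mn\left(1+\binom{m+n-2}{m-1}\right).$$
This proves the general upper bound.

### 5.3 The bound $\tau(2,2)\le8$

Let $m=n=2$. It suffices to rule out a packing of five pairs. Suppose there is one, so that $|T|=10$, and balance $(f,g)$ as above. Then $\sigma\le2/5$, and $f$ is supported on subsets of $T$. Write $xy$ for $\{x,y\}$, and put
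$$w_{xy}=f(xy)g(xy)^*,\qquad W_x=\langle\partial_xf,\partial_xg\rangle=\sum_{y\neq x}w_{xy},\qquad s=\langle f,g\rangle=\tfrac12\sum_xW_x .$$
The sums below run over points of $T$ or unordered pairs in $T$.

In Lemma 8, the terms with $|U|=|V|=2$ sum to exactly $1-2\sigma+4\sum|w_{xy}|^2$. Those with $|U|=|V|=1$ sum to at least $-\sum|W_x|^2$. The term $U=V=\emptyset$ is $|s|^2$. Hence
$$0\ge1-2\sigma+4\sum|w_{xy}|^2-\sum|W_x|^2+|s|^2.\tag{6}$$

Since $|T|=10$, we have $\sum_{xy}|W_x+W_y|^2=8\sum|W_x|^2+4|s|^2$. Therefore
$$\Delta:=\sum_{xy}\Big|w_{xy}-\frac{W_x+W_y}{8}\Big|^2=\sum|w_{xy}|^2-\frac18\sum|W_x|^2+\frac1{16}|s|^2 .$$
Substituting in (6) gives
$$0\ge\Big(1-\frac52\sigma\Big)+\frac12\sum_x\big(p_xq_x-|W_x|^2\big)+4\Delta+\frac34|s|^2 .$$
By Cauchy–Schwarz, $|W_x|^2\le p_xq_x$. So every term on the right is nonnegative, and all of them vanish.

By the equality case of Lemma 10, $g$ is supported on subsets of $T$, and $p_x=1/5$ on $T$. Equality in Cauchy–Schwarz gives scalars $c_x$ $(x\in T)$ with $\partial_xg=c_x\partial_xf$. Thus
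$$W_x=c_x^*/5,\qquad g(xy)=c_xf(xy)=c_yf(xy).$$
If $f(xy)\ne0$, then $c_x=c_y$. If $f(xy)=0$, then $w_{xy}=0$, and $\Delta=0$ gives $c_x=-c_y$.

So all $c_x$ lie in $\{c,-c\}$ for some $c$, and $c\ne0$ because $g\ne0$. Since $s=0$, each sign occurs on exactly five points. But $\operatorname{supp}g\subseteq\operatorname{supp}f$, so each pair in the packing joins two points of the same sign. These pairs partition $T$, so each sign occurs an even number of times. This contradiction proves $\tau(2,2)\le8$.

### 5.4 The lower bound

Let $\omega\in\mathbb C$ be a primitive cube root of unity. Define $h\in S_2(\mathbb Z/5)$ by $h(\{i,i+1\})=1$ and $h(\{i,i+2\})=\omega$. Then
$$h^2(\{1,2,3,4\})=2(1+\omega^2+\omega)=0,$$
so $h^2=0$ by cyclic symmetry.

For finite $X$, we have $S(X)=\mathbb C[t_x:x\in X]/(t_x^2)$, where $t_x$ is the indicator of $\{x\}$. Sending $t_x$ to the copy of $h$ on $\{x\}\times\mathbb Z/5$ therefore defines a homomorphism $\rho:S(X)\to S(X\times\mathbb Z/5)$ that doubles degrees.

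The support of $\rho(f)$ consists of the sets obtained by taking $Q\in\operatorname{supp}f$ and choosing an arbitrary pair in the fibre over each point of $Q$. Hence $T'$ is a transversal of $\operatorname{supp}\rho(f)$ exactly when
$$\{x\in X: T'\text{ contains at least four points of the fibre over }x\}$$
is a transversal of $\operatorname{supp}f$. So applying $\rho$ to a pair $f,g$ multiplies the least size of a common transversal by $4$.

The pair $t_1+t_2$, $t_1-t_2$ has product zero, and its least common transversal has size $2$. Applying $\rho$ a total of $j$ times gives $\tau(2^j,2^j)\ge2\cdot4^j$. In particular $\tau(2,2)\ge8$. This completes the proof of Theorem 4. ∎
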